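\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{Azumaya algebras with trivial localizing motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{ques*}{Question}
\newtheorem*{ex*}{Example}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}}
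\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Br}{\mathrm{Br}^{\mathrm{der}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PPic}{\mathbf{Pic}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\U}{\mathcal U_{\mathrm{loc}}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}

\begin{document}
\maketitle

\begin{abstract}
We show that the map from the derived Brauer group of a qcqs scheme $X$ to the Picard group of $X$-linear motives has kernel isomorphic to $H^1_\et(X;\Z)$. Ramzi's theorem that this map is always injective is therefore false as stated, already for an affine plane curve. In every case where injectivity does hold, we give a short proof of it, using ranks and determinants of perfect complexes.
\end{abstract}

\section*{Introduction}
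To\"en's derived Brauer group of a qcqs scheme $X$ classifies derived Azumaya algebras up to Morita equivalence or, equivalently, invertible $X$-linear stable categories \cite{Toen}. Such a category is obtained by gluing categories of perfect complexes along line bundles and shifts. These two kinds of gluing account for the two ends of an exact sequence
\[
0\to H^2_\et(X;\Gm)\to \Br(X)\xrightarrow{\ r\ } H^1_\et(X;\Z)\to 0.
\]
The universal localizing invariant $\U^X$ respects tensor products, so it defines a homomorphism $\Br(X)\to\Pic(\Mot_X)$. One would like to know what this homomorphism forgets.

\begin{ques*}
Which derived Azumaya algebras over $X$ have the same motive as $\O_X$?
\end{ques*}

Over a field, only the Morita trivial ones do, by work of Tabuada \cite[Theorem 9.1]{Tab}. Over a general base, Ramzi obtained the following restrictions.

\begin{thm*}[{\cite[Corollaries 2.9 and 2.17]{Ram}}]
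Let $X$ be a qcqs scheme. If $A$ has trivial motive, then $r(A)$ is divisible by $2$. If moreover $r(A)=0$, then $A$ is Morita trivial.
\end{thm*}

The main theorem of that paper \cite[Theorem 2.21]{Ram} goes further, and asserts that $\Br(X)\to\Pic(\Mot_X)$ is injective for every qcqs scheme $X$. \emph{That assertion is false}, so we cannot offer a simpler proof of it as stated. We prove instead the following sharp replacement.

\begin{thm*}
Let $X$ be a qcqs scheme. There is an exact sequence
\[
0\to H^1_\et(X;\Z)\to\Br(X)\to\Pic(\Mot_X),
\]
where the first map sends a $\Z$-torsor to the twist of $\Perf(X)$ in which $n\in\Z$ acts by the shift $[2n]$. In particular, $\Br(X)\to\Pic(\Mot_X)$ is injective if and only if $H^1_\et(X;\Z)=0$. It is always injective on $H^2_\et(X;\Gm)$.
\end{thm*}

The group $H^1_\et(X;\Z)$ vanishes when $X$ is noetherian and normal, but not in general; see \cite{Wei}.

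\begin{ex*}
Let $X$ be the union of a line and a parabola meeting at two points of the affine plane. Twisting $\Perf(X)$ by $[2]$ around the resulting loop gives a Brauer class of infinite order whose motive is trivial. Example~\ref{ex:curve} verifies this with an explicit three-term complex.
\end{ex*}

The proof rests on one criterion: an invertible category $C$ has trivial motive exactly when it contains an object $P$ of rank $\pm1$. If $r(C)=0$, then $\det P$ is a twisted line bundle, so $C$ is trivial. This gives all the injectivity statements in two short steps. The argument of \cite{Ram} identifies the sheafified $1$-truncation of $K$-theory with the Picard stack, and analyzes the units and the twisted modules of this sheaf of ring spectra. We need none of that structure, and no $K$-group other than $K_0$. To see that the kernel is as large as claimed, we construct an object of rank $1$ in every twist by even shifts.

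\subsection*{Related work}
The closest work is \cite{Ram}, whose Theorem 2.14 already bounds the kernel by a copy of $H^1_\et(X;2\Z)$. Ramzi observes in Remark 2.15 that the double shift acts trivially on motives, and mentions after Question 2.23 that injectivity fails over sheaves of spectra on a circle. Our curve is an algebro-geometric counterpart of that circle. The even shifts are excluded in \cite{Ram} by means of a statement quoted from \cite[Appendix B]{TvdB2}, and this is the step that fails; see Remark~\ref{rmk:error}.

Our tools are not new. Studying equivalences of motives through ranks of modules goes back to \cite{Tab} over fields and to \cite[Appendix B]{TvdB2} over rings. Producing such equivalences from the nilpotence of rank zero classes is the method of Tabuada and Van den Bergh \cite{TvdB1}. Taking the determinant of a twisted sheaf to bound the order of a gerbe is classical; see for instance \cite{Lie}. Twisted perfect complexes are constructed by Thomason's extension method in \cite{Toen}. To our knowledge, the counterexample and the exact determination of the kernel are new.

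\subsection*{Conventions}
Stable categories are idempotent complete $\infty$-categories, and Azumaya algebras are derived unless called classical. Throughout, $X$ is a classical qcqs scheme. Sheaves, stacks and torsors live on the \'etale site of qcqs \'etale $X$-schemes. Perfectness is a local condition, so a perfect complex on a non-quasi-compact scheme may be unbounded. The \emph{rank} of a perfect complex is its fibrewise Euler characteristic, a locally constant function.

\section{Preliminaries}
We record here the standard results on which the proof depends.

\subsection{Motives and $K_0$}
\begin{nota}
An \emph{$X$-linear category} is a $\Perf(X)$-module in small stable categories. These form a symmetric monoidal $\infty$-category $\Catperf_X$. For a qcqs $X$-scheme $S$, put $C_S=C\otimes_{\Perf(X)}\Perf(S)$. We write $\U^X\colon\Catperf_X\to\Mot_X$ for the universal finitary localizing invariant, which is symmetric monoidal \cite[Section 5]{HSS}, and $\one=\U^X(\Perf(X))$.
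\end{nota}

We use only two formal properties of $\U^X$.
\begin{itemize}
\item[(M1)] An equivalence $\one\simeq\U^X(C)$ induces group isomorphisms $K_0(S)\cong K_0(C_S)$, compatible with pullback in $S$. Indeed, $K_0$ factors through $\U^X$ by the universal property, and $\U^X(C_S)\simeq\U^X(C)\otimes\U^X(\Perf(S))$.
\item[(M2)] For every $X$-linear category $C$, the rule $[E]\mapsto\U^X(E\otimes-)$ defines a ring homomorphism $K_0(X)\to\pi_0\End(\U^X(C))$. This is the additivity of localizing invariants on cofibre sequences of linear functors.
\end{itemize}
Every element of $K_0(C)$ is the class of an object, since $[P]-[Q]=[P\oplus Q[1]]$.

The next two statements are needed only to produce elements of the kernel.

\begin{thm}[Thomason--Trobaugh]\label{thm:TT}
Let $V$ be a qcqs scheme and $W\subset V$ a quasi-compact open. Let $a\in K_0(V)$ and $F\in\Perf(W)$ satisfy $a|_W=[F]$. Then $F$ extends to a perfect complex on $V$ of class $a$.
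\end{thm}
\begin{proof}
By \cite[5.2.2]{TT}, $F$ has some perfect extension $E$. The class $a-[E]$ vanishes on $W$, so by the localization sequence \cite[7.4]{TT} it is the class of a perfect complex $E'$ acyclic on $W$. Take $E\oplus E'$.
\end{proof}

\begin{lm}\label{lm:unit}
If $E\in\Perf(X)$ has rank $1$, then $[E]$ is a unit of $K_0(X)$.
\end{lm}
\begin{proof}
Cover $X$ by affine opens $U_1,\dots,U_n$ on which $E$ is a bounded complex of finite free modules. The class $a=[E]-1$ vanishes on each $U_i$. By Theorem~\ref{thm:TT}, $a=[E_i]$ for some $E_i$ acyclic on $U_i$. Hence $a^n=[E_1\otimes\dots\otimes E_n]=0$, and $1+a$ is a unit.
\end{proof}

\subsection{Brauer classes and trivializations}
We use To\"en's description of $\Br(X)=\Pic(\Catperf_X)$ in the following form; see \cite[Theorems 0.1 and 0.2, Propositions 1.5 and 1.14]{Toen}.

\begin{thm}[To\"en]\label{thm:Toen}
The invertible $X$-linear categories are the categories $\Perf(A)$, for $A$ an Azumaya algebra over $X$. The construction $C\mapsto(U\mapsto C_U)$ identifies them with the stacks of $\Perf$-linear categories that are \'etale locally equivalent to $\Perf$.
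\end{thm}

\begin{defn}
Let $C$ be invertible. A \emph{trivialization} of $C$ over $U$ is a $U$-linear equivalence $\phi\colon C_U\to\Perf(U)$. Let $T_C$ be the stack of trivializations, and $D_C$ the sheafification of $\pi_0T_C$.
\end{defn}

The linear autoequivalences of $\Perf(U)$ form the $1$-groupoid $\PPic(U)$ of complexes $L[n]$, with $L$ a line bundle and $n$ a locally constant integer. The stack $T_C$ is a $\PPic$-torsor. Thus it is a stack of $1$-groupoids, the automorphisms of any trivialization are the scalars $\Gm$, and $D_C$ is a $\Z$-torsor under $\phi\mapsto\phi[n]$.

The map $r$ of the introduction is $r(C)=[D_C]\in H^1_\et(X;\Z)$. It is a homomorphism, because the tensor product of trivializations gives a map $D_C\times D_{C'}\to D_{C\otimes C'}$ which is equivariant in each variable. Its kernel is the subgroup $H^2_\et(X;\Gm)$ of twists by gerbes.

Finally, $H^1_\et(X;\Z)$ is torsion-free. This follows from the long exact sequence, since $H^0(X;\Z)\to H^0(X;\Z/n)$ is surjective for every $n\geq1$.

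\section{Twisted ranks}
In this section we establish the rank criterion and deduce the injectivity statements. Fix an invertible $X$-linear category $C$. For $P\in C$ and a trivialization $\phi$ over $U$, we abbreviate $\phi(P|_U)$ to $\phi(P)$.

\begin{defn}
For $P\in C$, let $\rk_P\colon D_C\to\underline\Z$ be the map of sheaves $\phi\mapsto\rk\phi(P)$. We say that $P$ \emph{has rank $\pm1$} if $\rk_P$ takes values in $\{\pm1\}$.
\end{defn}

Since $\rk_P(\phi[n])=(-1)^n\rk_P(\phi)$, it is enough to test this on one trivialization over each member of a cover.

\begin{prop}\label{prop:rank}
We have $\U^X(C)\simeq\one$ if and only if $C$ contains an object of rank $\pm1$.
\end{prop}
\begin{proof}
Suppose $\U^X(C)\simeq\one$, and let $\theta_S\colon K_0(S)\to K_0(C_S)$ be the isomorphisms from (M1). Choose $P\in C$ with $[P]=\theta_X(1)$. Let $\phi$ be a trivialization over $U$, and $s$ the spectrum of a residue field of $U$. The composite
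\[
\Z=K_0(s)\xrightarrow{\ \theta_s\ }K_0(C_s)\xrightarrow{\ \phi_s\ }K_0(s)=\Z
\]
is an isomorphism, and it sends $1$ to the rank of $\phi(P)$ at $s$. That rank is therefore $\pm1$.

Conversely, let $P$ have rank $\pm1$, and write $C=\Perf(A)$. Consider the $X$-linear functors
\[
F=-\otimes P\colon\Perf(X)\to C,\qquad
G=\sHom_A(P,-)\simeq-\otimes_A\sHom_A(P,A)\colon C\to\Perf(X).
\]
In a trivialization $\phi$, they become tensoring with $\phi(P)$ and with $\phi(P)^\vee$ respectively. Any $X$-linear endofunctor of $\Perf(X)$ is given by tensoring with a perfect complex on $X$. The same holds for $C$, since $C$ is invertible. For both $GF$ and $FG$, this complex is locally $\phi(P)^\vee\otimes\phi(P)$, so it has rank $1$. By Lemma~\ref{lm:unit} and (M2), $\U^X(GF)$ and $\U^X(FG)$ are equivalences. Hence so is $\U^X(F)$.
\end{proof}

Recall that a perfect complex $E$ has a determinant line bundle $\det E$, which is functorial for isomorphisms in the derived category and compatible with pullback \cite[Theorem 2]{KM}. For a bounded complex of vector bundles it is the alternating tensor product of the top exterior powers. In particular, multiplication by a unit $\lambda$ on $E$ induces multiplication by $\lambda^{\rk E}$ on $\det E$.

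\begin{prop}\label{prop:det}
Suppose that $C$ contains an object $P$ of rank $\pm1$. Then $r(C)$ lies in $2H^1_\et(X;\Z)$. If $r(C)=0$, then $C\simeq\Perf(X)$.
\end{prop}
\begin{proof}
The subsheaf $\{\rk_P=1\}\subset D_C$ is a $2\Z$-torsor inducing $D_C$. This proves the first claim.

If $r(C)=0$, choose a global section $d$ of $D_C$. After shifting $d$ by $1$ on the open and closed set where $\rk_P(d)=-1$, we may assume $\rk_P(d)=1$. The trivializations of class $d$ form a gerbe $\mathcal G\subset T_C$. Consider the morphism to the gerbe of line bundles
\[
\mathcal G\to B\Gm,\qquad \phi\mapsto\det\phi(P).
\]
As $\phi(P)$ has rank $1$, it induces the identity of $\Gm$ on automorphism sheaves. A morphism of gerbes which is an isomorphism on automorphism sheaves is an equivalence. So $\O_X$ lifts to an object of $\mathcal G(X)$, which is a trivialization of $C$ over $X$.
\end{proof}

Proposition~\ref{prop:det} and the first paragraph of the proof of Proposition~\ref{prop:rank} already reprove the theorem quoted in the introduction. In particular:

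\begin{cor}\label{cor:inj}
The map $\Br(X)\to\Pic(\Mot_X)$ is injective on $\ker r=H^2_\et(X;\Gm)$. It is injective on all of $\Br(X)$ if $H^1_\et(X;\Z)=0$.\qed
\end{cor}

\section{Even shifts}
Neither the rank nor the determinant distinguishes $E$ from $E[2]$. We now show that twists by even shifts have trivial motive. We start with a case in which everything can be written down.

\begin{ex}\label{ex:curve}
Let $k$ be a field, and put
\[
f=y,\qquad g=y-x(x-1),\qquad X=\Spec k[x,y]/(fg).
\]
The two components of $X$ meet at $(0,0)$ and $(1,0)$. Hence the opens $X_0=\{x\neq0\}$ and $X_1=\{x\neq1\}$, which cover $X$, are connected. On $W=X_0\cap X_1$ the function $f-g$ is a unit and $fg=0$. So $W=W_f\sqcup W_g$, where $f$ is invertible on $W_f$ and $g$ is invertible on $W_g$.

Let $L\in\PPic(W)$ be $\O$ on $W_f$ and $\O[2]$ on $W_g$. Let $C$ be the category of triples
\[
\bigl(M_0\in\Perf(X_0),\ \ M_1\in\Perf(X_1),\ \ M_0|_W\simeq L\otimes M_1|_W\bigr).
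\]
It is the category of global sections of a stack trivialized over $X_0$ and $X_1$, so it is invertible by Theorem~\ref{thm:Toen}.

\emph{The class of $C$ has infinite order.} An $X$-linear equivalence $\Perf(X)\to C$ would send $\O_X$ to a triple with $M_0$ and $M_1$ invertible. By connectedness, each $M_i$ is a line bundle shifted by a constant integer $n_i$. Restricting to $W_f$ gives $n_0=n_1$, while restricting to $W_g$ gives $n_0=n_1+2$, a contradiction. For $m\geq1$, the category $C^{\otimes m}$ is glued along $L^{\otimes m}$, and the same argument applies.

\emph{The motive of $C$ is trivial.} On $X_0$, consider the complex
\[
E=\bigl(\O\xrightarrow{\ f\ }\O\xrightarrow{\ g\ }\O\bigr)
\]
in homological degrees $2,1,0$. It has rank $1$, and it is equivalent to $\O$ on $W_f$ and to $\O[2]$ on $W_g$. Thus $E|_W\simeq L$, and $P=(E,\O_{X_1},E|_W\simeq L)$ is an object of $C$ of rank $\pm1$. By Proposition~\ref{prop:rank}, $\U^X(C)\simeq\one$.
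\end{ex}

\begin{rmk}
The last conclusion can also be checked directly. Let $Z=X\setminus X_1$, a closed subset of $X$ contained in $X_0$. The functor $-\otimes P$ gives a map of localization sequences
\[
\begin{array}{ccccc}
\Perf_Z(X_0)&\longrightarrow&\Perf(X)&\longrightarrow&\Perf(X_1)\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
\Perf_Z(X_0)&\longrightarrow&C&\longrightarrow&\Perf(X_1).
\end{array}
\]
The right vertical functor is the identity. The left one is $-\otimes E$, which acts on the motive by $1-1+1=1$. So the middle one induces an equivalence of motives.
\end{rmk}

\begin{rmk}\label{rmk:error}
Example~\ref{ex:curve} contradicts \cite[Theorem 2.21]{Ram} and its affine case \cite[Corollary 2.18]{Ram}. The proof given there uses the assertion, quoted from \cite[Appendix B]{TvdB2}, that an Azumaya algebra of nowhere vanishing rank has torsion Brauer class. This fails for derived Azumaya algebras. Our object $P$ is nonzero in every fibre, hence locally a generator \cite[Remark 1.2]{Toen}. Its endomorphism algebra $A$ is therefore an Azumaya algebra with $\Perf(A)\simeq C$, and $A$ has rank $1$ and infinite order.

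In particular, $A$ is not Morita equivalent to a classical Azumaya algebra. So it also contradicts \cite[Lemma 2.19]{Ram}, and \cite[Theorem B.15]{TvdB2} as quoted in \cite{Ram}. Working with additive motives makes no difference, since they too satisfy (M1) and (M2).
\end{rmk}

We return to an arbitrary qcqs scheme $X$.

\begin{cons}\label{cons:CY}
Let $Y\to X$ be a $\Z$-torsor, and let $t\colon Y\to Y$ be the action of $1$. Descent is effective for separated, locally quasi-finite morphisms \cite[Tag 02W8]{Stacks}, so $Y$ is a scheme, \'etale and separated over $X$. In particular, $Y$ is quasi-separated. Put $\tau=t^*(-)[-2]$, and consider the stack of $\Perf$-linear categories
\[
U\longmapsto\bigl\{(E,u)\ :\ E\in\Perf(Y\times_XU),\ \ u\colon\tau E\xrightarrow{\sim}E\bigr\},
\]
that is, the equalizer of $\tau$ and the identity.

Given a section $y\in Y(U)$, a pair $(E,u)$ amounts to a sequence of complexes $E_n=(t^ny)^*E$ in $\Perf(U)$, for $n\in\Z$, with equivalences $E_{n+1}\simeq E_n[2]$. Hence $y^*$ trivializes the stack over $U$, and $(ty)^*\simeq y^*[2]$. By Theorem~\ref{thm:Toen}, the global sections form an invertible $X$-linear category $C_Y$. The map $Y\to D_{C_Y}$, $y\mapsto y^*$, is equivariant along $2\colon\Z\to\Z$, so
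\[
r(C_Y)=2[Y].
\]
\end{cons}

\begin{prop}\label{prop:exist}
For every $\Z$-torsor $Y\to X$, the category $C_Y$ contains an object of rank $\pm1$.
\end{prop}
\begin{proof}
It suffices to find $P\in\Perf(Y)$ of rank $1$ with $\tau P\simeq P$. We first solve this problem with $\tau^N$ in place of $\tau$, for every large $N$.

Choose a quasi-compact open $W\subset Y$ surjecting onto $X$, so that its translates cover $Y$. The scheme $W\times_XW\cong\coprod_{n\in\Z}(W\cap t^nW)$ is quasi-compact, since $X$ is quasi-separated. So only finitely many of these intersections are nonempty. Let $N\geq1$ be any integer such that $W\cap t^nW=\emptyset$ for $|n|>N$, and put
\[
V_0=W\cup tW\cup\dots\cup t^{N-1}W,\qquad V_n=t^{-nN}V_0\quad(n\in\Z).
\]
The $V_n$ are qcqs opens covering $Y$, and $V_m\cap V_n=\emptyset$ whenever $|m-n|\geq2$.

Thus $V_{-1}\cap V_0$ and $V_0\cap V_1$ are disjoint quasi-compact opens of $V_0$. The complex equal to $\O$ on the first and to $\O[-2N]$ on the second has class $1$ in $K_0$ of their union. By Theorem~\ref{thm:TT}, it extends to some $F\in\Perf(V_0)$ of class $1$, hence of rank $1$.

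Let $F_n=\tau^{nN}F\in\Perf(V_n)$. Since $t^N$ carries $V_0\cap V_1$ to $V_{-1}\cap V_0$, both $F_0$ and $F_1$ restrict to $\O[-2N]$ on $V_0\cap V_1$. Choose an equivalence between these restrictions, and apply $\tau^{nN}$ to it to identify $F_n$ with $F_{n+1}$ on $V_n\cap V_{n+1}$. There are no triple intersections, so these data glue to a complex $E^{(N)}\in\Perf(Y)$ of rank $1$. The functor $\tau^N$ carries the gluing data to themselves, so $\tau^NE^{(N)}\simeq E^{(N)}$.

It follows that
\[
S_N=E^{(N)}\oplus\tau E^{(N)}\oplus\dots\oplus\tau^{N-1}E^{(N)}
\]
satisfies $\tau S_N\simeq S_N$. It has rank $N$, because $\tau$ involves only an even shift. The same construction applies to $N+1$, and $P=S_{N+1}\oplus S_N[1]$ is the required complex.
\end{proof}

The theorem of the introduction now follows.

\begin{thm}\label{thm:main}
For every qcqs scheme $X$, the assignment $[Y]\mapsto[C_Y]$ is an isomorphism
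\[
H^1_\et(X;\Z)\xrightarrow{\ \sim\ }\ker\bigl(\Br(X)\to\Pic(\Mot_X)\bigr).
\]
This kernel meets $H^2_\et(X;\Gm)$ trivially.
\end{thm}
\begin{proof}
Let $H$ be the kernel. By Propositions~\ref{prop:rank} and~\ref{prop:det}, $r$ restricts to an injective homomorphism $H\to2H^1_\et(X;\Z)$, which gives the last claim. By Propositions~\ref{prop:rank} and~\ref{prop:exist}, every $[C_Y]$ lies in $H$. Since $r(C_Y)=2[Y]$, the map $r\colon H\to2H^1_\et(X;\Z)$ is an isomorphism, and $[C_Y]=(r|_H)^{-1}(2[Y])$. Finally, multiplication by $2$ is an isomorphism $H^1_\et(X;\Z)\to2H^1_\et(X;\Z)$, because $H^1_\et(X;\Z)$ is torsion-free.
\end{proof}

Theorem~\ref{thm:main} shows that no invariant factoring through $\Mot_X$ can detect the classes $[C_Y]$. We end by asking about a finer invariant.

\begin{ques}
To\"en's secondary Grothendieck group $K_0^{(2)}(X)$ is generated by smooth proper $X$-linear categories, with relations given by semi-orthogonal decompositions. Does it distinguish $C_Y$ from $\Perf(X)$ when $Y$ is a nontrivial torsor?
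\end{ques}

\end{document}
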